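# Gauge Unification, Yukawa Determinants and the μ Problem for an Arbitrary Horizontal Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green–Schwarz cancellation of horizontal anomalies, with unified gauge couplings, ties the $\mu$ term to $R=m_em_\mu m_\tau/(m_dm_sm_b)$. For one $U(1)$ broken by one flavon of size $\lambda\sim0.2$, this protects $\mu$ only if $R\lesssim\lambda$, while present masses give $R\simeq2.3$. We treat every compact horizontal group, with any flavon content and any flavon superpotential, when the breaking is driven by the Fayet–Iliopoulos term. There are three cases, decided by whether one Yukawa determinant divides the other. If neither does, the superpotential $\mu$ term vanishes and the Giudice–Masiero term obeys the optimal bound $\mu\lesssim\lambda^2\min(R,1/R)\,m_{3/2}$. This case is forced when $R\sim\lambda^{-1/2}$, as the masses suggest. An explicit model attains it, with $\mu\sim0.02\,m_{3/2}$.

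---

Binétruy and Ramond [1] and Ibáñez and Ross [2] noticed that the Green–Schwarz (GS) mechanism [3] links the Yukawa hierarchy to the gauge couplings. Nir [4] brought the $\mu$ term into this relation. He considered a horizontal $U(1)$ broken by one small parameter $\lambda$, with $g_3^2=g_2^2=\frac53g_1^2$, and showed that if

$$R\equiv\frac{m_em_\mu m_\tau}{m_dm_sm_b}\tag{1}$$

is of order $\lambda$ at the high scale, then $\mu\sim\lambda m_{3/2}$. More generally, one flavon gives $\mu\sim Rm_{3/2}$ for $R\lesssim\lambda$, and $\mu\sim M/R$ otherwise, where $M$ is the cutoff [4,5]. Later applications assume the first alternative [6]. Current masses [7], however, put $R$ about ten times above $\lambda$. Other anomaly-based solutions use $R$-symmetries, since unbroken ordinary symmetries that commute with $SU(5)$ cannot forbid $\mu$ [8].

Here we remove the restrictions to one $U(1)$, to one flavon and to $R\lesssim\lambda$. We prove that, for any horizontal group, one of the following holds:

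$$\mu\sim\frac MR,\qquad\quad \mu\sim R\,m_{3/2},\qquad\quad \mu\lesssim\lambda^2\min\Big(R,\frac1R\Big)\,m_{3/2}.\tag{2}$$

The first two are the known possibilities. The third cannot occur with one flavon, and it is the only one available for $R\sim\lambda^{-1/2}$. The main difficulty is non-Abelian: the VEVs are then not fixed by charges, and couplings in the Kähler potential cannot be estimated by counting powers.

Our setting is the supersymmetric Standard Model (SM) with four assumptions. Fields are measured in units of $M$.

**1.** *The horizontal symmetry is a compact connected gauge group $G$ that commutes with supersymmetry and with the SM group. It is broken by SM-singlet flavons $v$ in an arbitrary unitary representation $V$. Among SM-charged fields, only those of the MSSM are chiral under $G$.*

The Yukawa matrices $Y^f(v)$ are polynomials in the flavons [9]. We take $\det Y^d$ and $\det Y^\ell$ to be non-zero in the vacuum. Let $\rho_F(g)$ represent $g\in G$ on the field $F$. Invariance of the superpotential gives

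$$Y^d(gv)=(\rho_Q^T)^{-1}\,Y^d(v)\,\rho_{\bar d}^{-1}\rho_{\phi_d}^{-1},$$

and similarly for $Y^\ell$. Hence

$$r(v)\equiv\frac{\det Y^d}{\det Y^\ell},\qquad r(gv)=\chi(g)\,r(v),\qquad \chi=\frac{\det\rho_L\,\det\rho_{\bar\ell}}{\det\rho_Q\,\det\rho_{\bar d}}.\tag{3}$$

By holomorphy, (3) holds on the complexified group $G^{\mathbb C}$. For small $v$, canonical normalization of the matter fields changes determinants by bounded factors, so $R\sim1/|r|$.

**2.** *The mixed anomalies are cancelled by the dilaton, with levels $k_1:k_2:k_3=\frac53:1:1$.*

For a generator $T$ of $G$, let $t_F$ be its trace on the field $F$. The anomalies are

$$\begin{aligned}
C_3&=2t_Q+t_{\bar u}+t_{\bar d},\\
C_2&=3t_Q+t_L+t_{\phi_u}+t_{\phi_d},\\
C_1&=\tfrac13t_Q+\tfrac83t_{\bar u}+\tfrac23t_{\bar d}+t_L+2t_{\bar\ell}+t_{\phi_u}+t_{\phi_d}.
\end{aligned}$$

The GS conditions $\frac35C_1=C_2=C_3$ imply

$$0=C_1+C_2-\tfrac83C_3=2\,(t_L+t_{\bar\ell}-t_Q-t_{\bar d}+t_{\phi_u}+t_{\phi_d}).\tag{4}$$

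Since $G$ is connected, this exponentiates to $\chi=(\rho_{\phi_u}\rho_{\phi_d})^{-1}$. Thus every coefficient of $\phi_u\phi_d$ transforms like $r$. For $G=U(1)$ this is the charge relation of [4,5].

**3.** *The flavon VEVs are switched on by the Fayet–Iliopoulos term, which is the only small parameter.*

This term lies along the anomaly $C_3\neq0$ [10]. With canonical flavon kinetic terms, $D$-flatness reads

$$v^\dagger Tv=-\xi\,C_3(T)\quad\text{for all }T,\qquad \xi>0.\tag{5}$$

The flavon superpotential is arbitrary. Its $F$-term conditions are independent of $\xi$ and are preserved by $G^{\mathbb C}$, so they select a $G^{\mathbb C}$-orbit $\mathcal O$. If they leave flat directions, we hold $\mathcal O$ fixed.

The precise assumption is that $\mathcal O$ contains a solution $v(\xi)$ of (5) for all small $\xi$, and that $v(\xi)\to0$ as $\xi\to0$. We define $\lambda=|v(\xi)|$. The symbols $\sim$ and $\lesssim$ refer to this limit, with constants that depend on the model but not on $\xi$.

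We say that $\det Y^\ell$ *divides* $\det Y^d$ if $r$ agrees on $\mathcal O$ with a polynomial in $v$. The converse is defined with $1/r$.

**4.** *As in [4], $\mu$ comes from the superpotential and from the Kähler potential [11], and all allowed terms have generic coefficients.*

That is, $W\supset Mw(v)\phi_u\phi_d$ and $K\supset Z(v,\bar v)\phi_u\phi_d+{\rm h.c.}$ give

$$\mu\sim M\,w(v)+m_{3/2}\,Z(v,\bar v),\qquad m_{3/2}\ll M.\tag{6}$$

Here $w$ is a polynomial and $Z$ is a convergent power series. Both have character $\chi$.

**Theorem.** *Under assumptions 1–4, $R\sim\lambda^x$ for a rational number $x$, and exactly one of the following cases holds.*

- **(I)** *$\det Y^\ell$ divides $\det Y^d$. Then $\mu\sim M/R$. This requires $x\le-1$, or else $x=0$ with $\phi_u\phi_d$ neutral under $G$.*
- **(II)** *$\det Y^d$ divides $\det Y^\ell$, but not conversely. Then $\mu\sim Rm_{3/2}$. This requires $x\ge1$.*
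- **(III)** *Neither divides the other. Then $w$ vanishes in the vacuum and $\mu\lesssim\lambda^{2+|x|}m_{3/2}$.*

*For every rational $x$ there is a model in case (III) that attains the bound.*

In particular, $\mu$ is protected from the cutoff whenever $x>-1$ and $x\neq0$, whatever the group and the flavons. Outside case (I) one always has $\mu\lesssim\lambda m_{3/2}$, and this size is reached only at $x=1$. The solution of [4] is therefore the extreme point of the whole class.

The theorem rests on the following estimate.

**Proposition.** *Under assumptions 1 and 3, $|r|\sim\lambda^{-x}$ with $x$ rational. Let $Z(v,\bar v)$ be a convergent series with character $\chi^{\pm1}$, each of whose monomials contains a factor $\bar v$. Then in the vacuum*

$$|Z|\lesssim\lambda^2\,|r|^{\pm1}.\tag{7}$$

We first deduce cases (I)–(III). By (3), a polynomial with character $\chi$ is a constant multiple of $r$ on $\mathcal O$. The constant can be non-zero only if $\det Y^\ell$ divides $\det Y^d$. Conversely, suppose $r=P$ on $\mathcal O$ for some polynomial $P$. Then the average $\int_G\chi(g)^{-1}P(gv)\,dg$ has character $\chi$ and still equals $r$ on $\mathcal O$. So a generic $w$ is non-zero on $\mathcal O$ exactly in case (I), and then $|w|\sim1/R$.

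In that case some homogeneous part of $w$ is a non-zero multiple of $r$. If its degree is zero, $\chi$ is trivial and $x=0$. Otherwise $|r|\lesssim\lambda$, so $x\le-1$.

Now write $Z=Z_h+Z_a+Z_m$. Here $Z_h$ contains no $\bar v$, $Z_a$ contains $\bar v$ but no $v$, and each monomial of $Z_m$ contains both. Each piece has character $\chi$.

- $Z_h$ obeys the same rule as $w$. It is a multiple of $r$ on $\mathcal O$, and vanishes there outside case (I).
- $\bar Z_a$ is holomorphic, with character $\chi^{-1}$ and no constant term. Outside case (I), the argument above shows that it is non-zero on $\mathcal O$ exactly in case (II). Then $|Z_a|\sim R\lesssim\lambda$.
- Applying (7) to $Z_m$ and to $\bar Z_m$ gives $|Z_m|\lesssim\lambda^2\min(R,1/R)$.

In case (I), (7) also gives $|Z|\lesssim|r|$, so the first term of (6) dominates. Inserting these estimates in (6) proves (I)–(III).

To prove the proposition, we show that the vacuum is a real-analytic function of a single complex parameter. We use three standard facts about a compact group $\Gamma$ acting unitarily on a vector space.

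**(A)** [12] A $\Gamma^{\mathbb C}$-orbit is closed if and only if the norm is stationary along it at some point. Such points form one $\Gamma$-orbit. The stabilizer of such a point in $\Gamma^{\mathbb C}$ is the complexification of its stabilizer in $\Gamma$. Invariant polynomials separate closed orbits.

**(B)** [13] Let $n_0$ be such a point, with stabilizer $\Gamma_1$, and let $y$ be small and orthogonal to the tangent space of its complex orbit. Then $\Gamma^{\mathbb C}(n_0+y)$ is closed if and only if $\Gamma_1^{\mathbb C}y$ is closed.

**(C)** [14] Let $p(t)$ be a vector meromorphic at $t=0$, along which all invariant polynomials are holomorphic. After a substitution $t\to t^k$, there is a meromorphic $\gamma(t)\in\Gamma^{\mathbb C}$ such that $\gamma p$ is holomorphic and its value at $t=0$ has a closed orbit.

**Lemma.** *Let a compact connected group $\Gamma$ act unitarily on $E$. Let $K(z,t)$ be a real, real-analytic, $\Gamma$-invariant function near $(0,0)\in E\times\mathbb C$, whose complex Hessian in $z$ is positive definite there. Let $p(t)\in E$ be meromorphic at $t=0$, with closed $\Gamma^{\mathbb C}$-orbit for small $t\ne0$. Suppose that all homogeneous invariants of positive degree tend to zero along $p$.*

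*Then, after a substitution $t\to t^k$, there are a meromorphic $\gamma(t)\in\Gamma^{\mathbb C}$ and a function $b(t,\bar t)\in\Gamma^{\mathbb C}$, real-analytic at $t=0$, such that:*

- *$z=\gamma p$ is holomorphic and $z(0)=0$;*
- *$K(\cdot,t)$ is stationary along the $\Gamma^{\mathbb C}$-orbit at the point $bz$.*

*Proof.* We use induction on $\dim\Gamma$, alternating rescalings and slices as in [15]. Take the Hessian as the metric on $E$.

*Step 1: rescaling.* Write $p=f+n$, where $f$ is fixed by $\Gamma$ and $n$ lies in the orthogonal complement $E'$ of the fixed vectors. The components of $f$ are invariants, so $f$ is holomorphic and $f(0)=0$. If $n\equiv0$, take $\gamma=b=1$. This covers $\dim\Gamma=0$.

Otherwise, by (A), some homogeneous generator $F_i$ of the invariants on $E'$ is not identically zero along $n$. Put

$$a=\min_i\frac{{\rm ord}_{t=0}\,F_i(n(t))}{\deg F_i}>0,$$

and make $a$ an integer by a substitution. The $F_i$ are holomorphic along $t^{-a}n$ and do not all vanish at $t=0$. By (C) and (A), we can choose $\gamma_1$ so that

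$$\gamma_1n=t^a\big(n_0+O(t)\big),$$

where $n_0\neq0$ and the norm is stationary along the orbit at $n_0$. Its stabilizer $\Gamma_1$ has smaller dimension than $\Gamma$, because $E'$ has no non-zero fixed vector.

*Step 2: the slice.* Split the Lie algebra $\Gamma_1$-invariantly as $\mathfrak g=\mathfrak g_1\oplus\mathfrak m$. Let $E_1$ be the orthogonal complement of $\mathfrak g^{\mathbb C}n_0$ in $E'$. By (A), the map $(X,y)\mapsto e^X(n_0+y)$ is a local biholomorphism from $\mathfrak m^{\mathbb C}\times E_1$ to $E'$. Absorbing a holomorphic factor in $\gamma_1$, we obtain

$$\gamma_1n=t^a\big(n_0+y(t)\big),\qquad y(t)\in E_1,\qquad y(0)=0.$$

By (B), the $\Gamma_1^{\mathbb C}$-orbit of $y(t)$ is closed for small $t\ne0$.

*Step 3: the rescaled potential.* Treat $z$ and $\bar z$ as independent arguments of $K$, and define

$$\begin{aligned}
K'(m,t)=|t|^{-2a}\big[&K(f+t^am,\ \bar f+\bar t^a\bar m)-K(f+t^am,\ \bar f)\\
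&-K(f,\ \bar f+\bar t^a\bar m)+K(f,\bar f)\big].
\end{aligned}$$

Every term in the expansion of the bracket contains both $t^am$ and $\bar t^a\bar m$. Thus $K'$ is real-analytic for bounded $m$ and small $t$, and $K'(m,0)=|m|^2$.

The second and third terms are $\Gamma$-invariant, and are respectively holomorphic and antiholomorphic in $m$. They are therefore constant along complex orbits. So, for $t\ne0$, $K$ is stationary at $f+t^am$ exactly when $K'$ is stationary at $m$.

*Step 4: removing the broken directions.* For $X\in i\mathfrak m$ put

$$\Phi(X,y,t)=K'\big(e^X(n_0+y),t\big).$$

At $y=t=0$, the point $X=0$ is stationary, with non-degenerate second variation $4|Xn_0|^2$. The implicit function theorem gives a unique nearby stationary point $X(y,t)$, which is real-analytic. By uniqueness, the function

$$K_1(y,t)=\Phi\big(X(y,t),y,t\big)$$

is $\Gamma_1$-invariant.

At $t=0$, the first variation of $\Phi$ at $X=0$ is $2\langle y,Xy\rangle$, because $n_0$ and $y$ are both orthogonal to $\mathfrak g^{\mathbb C}n_0$. Hence $X(y,0)=O(|y|^2)$ and $K_1(y,0)=|n_0+y|^2+O(|y|^4)$. The complex Hessian of $K_1$ is therefore positive definite.

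*Step 5: induction.* Apply the lemma to the identity component of $\Gamma_1$, with $E_1$, $K_1$ and $y(t)$. We obtain $\gamma_2$ and $b_2$ such that $K_1$ is stationary at $y'=b_2\gamma_2y$. Put $X=X(y',t)$.

The function $h\mapsto K'(h(n_0+y'),t)$ on $\Gamma^{\mathbb C}$ is stationary at $h=e^X$ in three sets of directions:

- left multiplication by $\Gamma$, by invariance;
- variations of $X$ in $i\mathfrak m$, by Step 4;
- right multiplication by $\Gamma_1^{\mathbb C}$, by the induction, since $dK_1=\partial_y\Phi$ at the stationary $X$.

At $X=0$ these span $\mathfrak g+i\mathfrak m+\mathfrak g_1^{\mathbb C}=\mathfrak g^{\mathbb C}$, so they also span for small $X$. By Step 3, the lemma holds with $\gamma=\gamma_2\gamma_1$ and $b=e^Xb_2$. ∎

*Proof of the proposition.* Let $\Gamma\subset G$ be the connected subgroup generated by the $T$ with $C_3(T)=0$. It is closed, because $C_3$ is the derivative of a character. Choose a central circle $\tau$ on which $C_3\neq0$. Then $G^{\mathbb C}=\Gamma^{\mathbb C}\tau(\mathbb C^*)$.

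By (5), the norm is stationary along the $\Gamma^{\mathbb C}$-orbit at each $v(\xi)$. Fix one of these points, $v_1\neq0$. The orbits $\Gamma^{\mathbb C}\tau(s)v_1$ are then closed, and $v(\xi)$ lies in one of them, with $s=s(\xi)$.

The $\Gamma$-invariants of positive degree are spanned by homogeneous polynomials $F$ with $F(\tau(s)v)=s^{j}F(v)$. By (A), at least one has $F(v_1)\ne0$. Since $F(v(\xi))\to0$, all those with $F(v_1)\neq0$ have non-zero $j$ of the same sign. Inverting $\tau$ if necessary, the sign is positive and $s(\xi)\to0$.

The lemma now applies to $p=\tau(s)v_1$ and $K=|z|^2$. With $s=t^k$, and by the uniqueness in (A), the vacuum is gauge equivalent to

$$u(t,\bar t)=b(t,\bar t)\,z(t),\qquad z(t)=\gamma(t)\tau(t^k)v_1.\tag{8}$$

Let $a\geq1$ be the order of the zero of $z$. Then $\lambda\sim|t|^a$. By (3),

$$r(u)=\chi(b)\,\chi(\gamma\tau)\,r(v_1)=t^\nu\,U(t,\bar t),\tag{9}$$

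where $\nu$ is an integer and $U$ is real-analytic with $U(0)\ne0$. Thus $x=-\nu/a$.

Each monomial of $Z(u,\bar u)$ contains a factor $\bar u$, and hence a factor $\bar t^{\,a}$. Eq. (9) contains no power of $\bar t$ outside $U$. Therefore

$$\frac{Z(u,\bar u)}{r(u)^{\pm1}}=\sum_{j\in\mathbb Z,\ l\ge a}c_{jl}\,t^j\,\bar t^{\,l}.\tag{10}$$

The left side is $G$-invariant. By (A), the points $u(e^{i\alpha}t)$ and $\tau(e^{ik\alpha})u(t)$ lie on the same $\Gamma$-orbit. So (10) is independent of the phase of $t$, and only terms with $j=l\geq a$ survive. The sum is $O(|t|^{2a})=O(\lambda^2)$. ∎

It remains to show that (III) is optimal. For non-integer $x$, write $|x|=h/c$ in lowest terms. Take $G=U(1)$, with flavons $\theta_1,\theta_2,N$ of charges $-c$, $-(c+h)$, $c(c+h)$. (Coprime charges were used to control $\mu$ in a different way in [16].) Up to coefficients of order one, the generic superpotential is

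$$W=N(\theta_2^{\,c}-\theta_1^{\,c+h})+O(N^2).$$

It has the vacuum $(\theta_1,\theta_2,N)=(\epsilon^c,\epsilon^{c+h},0)$, with $\lambda\sim|\epsilon|^c$.

Give $\phi_u\phi_d$ the charge $-xc=\pm h$. Choose all Yukawa operators to have large positive integer charges that satisfy (4). They are then all non-zero, and $C_3>0$. Adding a multiple of baryon number sets $C_2=C_3$, and (4) then gives $C_1=\frac53C_3$.

On this orbit $r\propto\epsilon^{\pm h}$. Neither $\epsilon^h$ nor $\epsilon^{-h}$ is a polynomial in $\epsilon^c$ and $\epsilon^{c+h}$, so we are in case (III). One of $\theta_2\bar\theta_1$ and $\theta_1\bar\theta_2$ is allowed in $Z$, and its size is $|\epsilon|^{2c+h}\sim\lambda^{2+|x|}$.

For integer $x$, take $G=U(1)^2$, with one flavon for each factor and matter charges chosen in the same way. Both VEVs are of order $\lambda$ by (5). Choose $r^{\pm1}\propto\theta_2^{1+|x|}/\theta_1$. Then $\theta_2^{1+|x|}\bar\theta_1$, or its conjugate, attains the bound. This completes the proof of the theorem.

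We now add the experimental input.

**5.** *The fermion masses take their measured values, run to the unification scale.*

Ref. [7] quotes, at $2\times10^{16}$ GeV, for 3 TeV superpartners and no threshold corrections,

$$\frac{m_e}{m_d}=0.410,\qquad\frac{m_\mu}{m_s}=4.33,\qquad\frac{m_\tau}{m_b}=1.31.$$

Hence $R\simeq2.3\simeq\lambda^{-1/2}$ for $\lambda=0.2$. Coefficients of order one make $x$ uncertain, but the central value lies in the range $-1<x<0$, where only case (III) is possible. For every horizontal group that gives such an $x$, the superpotential term is absent and

$$\mu\lesssim\frac{\lambda^2}{R}\,m_{3/2}\sim0.02\,m_{3/2}.\tag{11}$$

A higgsino above 100 GeV then calls for a gravitino of at least several TeV.

A realistic example is the model above with $c=2$ and $h=1$. The flavon charges are $-2,-3,+6$, and $\epsilon=\sqrt\lambda\simeq0.45$. Take the following horizontal charges $H$:

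| Field | Charges |
|---|---|
| $Q_i$ | $19/3,\ \ 13/3,\ \ 1/3$ |
| $\bar u_i$ | $43/5,\ \ 13/5,\ \ -2/5$ |
| $\bar d_i$ | $56/15,\ \ 26/15,\ \ 11/15$ |
| $L_i$ | $5/3,\ \ 5/3,\ \ 5/3$ |
| $\bar\ell_i$ | $47/5,\ \ 12/5,\ \ -3/5$ |
| $\phi_u,\ \phi_d$ | $1/15,\ \ 14/15$ |

They give $C_3=C_2=39$ and $C_1=65$. The anomaly linear in hypercharge also vanishes:

$$\sum_i\big(H_Q^2-2H_{\bar u}^2+H_{\bar d}^2-H_L^2+H_{\bar\ell}^2\big)+H_{\phi_u}^2-H_{\phi_d}^2
=59-\tfrac{4044}{25}+\tfrac{437}{25}-\tfrac{25}3+\tfrac{2362}{25}-\tfrac{13}{15}=0.$$

Every Yukawa operator has charge $0$ or an integer charge of at least $2$, so all are allowed. The eigenvalues and quark mixing angles are

$$\begin{aligned}
(y_u,y_c,y_t)&\sim(\epsilon^{15},\epsilon^7,1),&\qquad (y_d,y_s,y_b)&\sim(\epsilon^{11},\epsilon^7,\epsilon^2),\\
(y_e,y_\mu,y_\tau)&\sim(\epsilon^{12},\epsilon^5,\epsilon^2),&\qquad (V_{us},V_{cb},V_{ub})&\sim(\epsilon^2,\epsilon^4,\epsilon^6).
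\end{aligned}$$

The operator $\phi_u\phi_d$ has charge $+1$, which no monomial in $\theta_1$ and $\theta_2$ can cancel. Thus

$$R\sim\epsilon^{-1}\simeq2.2,\qquad \mu\sim\theta_2\bar\theta_1\,m_{3/2}\sim\epsilon^5m_{3/2}\simeq0.02\,m_{3/2}.\tag{12}$$

The renormalizable baryon- and lepton-number violating operators have fractional charges and are forbidden. So are $QQQL$ and $\bar u\bar u\bar d\bar\ell$.

Four comments concern the scope of these results.

(i) If $G$ is disconnected, apply the theorem to its identity component. The other elements can only remove terms from $w$ and $Z$. They treat $w$ and $Z_h$ alike, so one of the three estimates in (2) still holds.

(ii) The flavon kinetic terms need not be canonical. The lemma allows a general $K$, and the closedness and uniqueness statements in (A) hold for any invariant strictly plurisubharmonic function [17]. The proof therefore covers any invariant real-analytic Kähler potential on $V$ with positive metric.

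(iii) The bound (11) concerns the two sources in assumption 4. It does not cover shifts of driving fields caused by supersymmetry breaking [18], or hidden condensates [19]. For example, if $m_{3/2}$ comes from a term $e^{-\kappa S}P_0(v)$, with $S$ the dilaton, a term $e^{-\kappa S}P(v)\phi_u\phi_d$ may also be allowed. The ratio $P/P_0$ has character $\chi$, so this term contributes $m_{3/2}/R\simeq0.4\,m_{3/2}$. The $\mu$ problem remains solved, but the extra suppression is lost.

(iv) As in [4], we have not constructed the hidden sector, which also enters the anomalies involving only $G$ and gravity. Nor have we treated neutrino masses. In the example they would be of Dirac type.

In summary, with unified GS anomaly cancellation, the fate of the $\mu$ term under any horizontal group is decided by the divisibility of two Yukawa determinants. The condition $R\lesssim\lambda$ of earlier work is special to a single flavon. The measured masses point to the range in which $\mu$ is always protected, and in which its Giudice–Masiero value lies at least two powers of $\lambda$ below $m_{3/2}$.
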